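\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\journal{arXiv}

\begin{document}
\begin{frontmatter}

\title{A short proof of existence and uniqueness for weighted solutions of random
time horizon BSDEs with stochastic monotonicity generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Zhang and Fan proved that a multidimensional backward stochastic differential
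equation (BSDE) with a possibly infinite random terminal time has a unique weighted
$L^2$-solution when its generator is stochastically monotone and of general growth
in $y$, and stochastically Lipschitz in $z$. Their existence proof runs through
three successive approximations, a change of weighted space and a fixed point
argument. We prove the same theorem with one approximating sequence and one passage
to the limit. The approximating generators are not required to be monotone. Their
error is shown to vanish in probability only, and a stopping time turns this into
convergence in norm. The only result on BSDEs that we quote is the Pardoux--Peng
theorem for Lipschitz generators on a bounded interval.
\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Weighted solution \sep
Random terminal time \sep Monotone generator \sep Localization
\MSC[2020] 60H10
\end{keyword}

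\end{frontmatter}

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) starts
with Pardoux and Peng \cite{PP}, who solved them for Lipschitz generators on a
bounded time interval. Applications to PDEs, control and finance have since called
for weaker conditions on both the generator and the horizon.

Let $B$ be a $d$-dimensional Brownian motion on a complete probability space,
$(\F_t)_{t\ge0}$ its augmented filtration, and $\tau$ a stopping time with values in
$[0,\infty]$. We write BSDE$(\xi,\tau,g)$ for the equation
\begin{equation}\label{bsde}
y_t=\xi+\int_t^\tau g(s,y_s,z_s)\dd s-\int_t^\tau z_s\dd B_s,\qquad t\in[0,\tau].
\end{equation}
Here $\xi$ is $\F_\tau$-measurable with values in $\R^k$, and $g(\cdot,y,z)$ is a
progressively measurable $\R^k$-valued process for every
$(y,z)\in\R^k\times\R^{k\times d}$.

Generators that are monotone in $y$ were treated by Darling and Pardoux \cite{DP}
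and by Pardoux \cite{P}. Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS} reduced
the growth requirement in $y$ to the ${\rm d}\PP\times{\rm d}t$-integrability of
$\sup_{|y|\le r}|g(t,y,0)-g(t,0,0)|$. For unbounded random Lipschitz coefficients,
El Karoui and Huang \cite{EH} worked in weighted spaces. Li, Zhang and Fan
\cite[Theorem 3.1]{LZF} joined these two lines of work. They allow a random
monotonicity coefficient $\mu$ and a random Lipschitz coefficient $\nu$ for which
$\int_0^\tau(\mu_t+\nu_t^2)\dd t$ is merely finite almost surely. Their result is
Theorem \ref{main} below.

The existence proof in \cite{LZF} has five stages. For generators independent of
$z$, it takes a limit of mollified generators, then a limit of truncations designed
to remain monotone, then a limit of truncated data. It next moves the solution to a
space with a larger weight, and finally restores the dependence on $z$ by a
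contraction. The extensions to $L^p$ by Li and Fan \cite{LF}, and to more general
weights by Zhang, Li, Hu and Fan \cite{ZLHF}, build on the same scheme, as their
authors explain. We know of no shorter proof in the literature.

Our purpose is to replace these stages by a single approximation. An exponential
change of variables removes the weight and produces a generator $f$ with
\begin{equation}\label{mono}
2\langle y-y',f(t,y,z)-f(t,y',z')\rangle\le\theta|z-z'|^2
\quad\text{for all }y,y',z,z',
\end{equation}
where $\theta<1$ is a constant. We truncate the values of $f$ and mollify in $(y,z)$
jointly. This may destroy \eqref{mono}, but what remains suffices for a uniform
estimate of the approximate solutions after any stopping time. We then regard these
as solutions of the equation with generator $f$, up to an error that tends to zero
in probability. Two of them are close until the accumulated error reaches a small
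level. That level is reached with small probability, and the uniform estimate
controls what happens afterwards.

The ingredients have precedents. Mollification, radial truncation and the a priori
estimate are standard in this subject \cite{P,BDHPS}. Bahlali, Essaky, Hassani and
Pardoux \cite{BEHP,BEH} compare Lipschitz approximations through the (local)
monotonicity of the limiting generator, under restrictions on its growth.
Localization of BSDEs by stopping times is used by Briand and Hu \cite{BH} and by
Klimsiak \cite{Kl} for scalar equations. The model for working with joint
monotonicity, pathwise integrability and an error that is small in probability is
Krylov's proof for forward equations \cite{Kr}. Our contribution is the way these
ideas are combined to prove the theorem of \cite{LZF} directly.

Section 2 contains the notation, the change of variables and the a priori estimate.
Section 3 states the theorem, proves uniqueness and comments on the growth
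assumption. Existence is proved in Section 4.

\section{Preliminaries}

\subsection{Notation and a definition}

Norms of vectors and matrices are Euclidean. Fix constants $\beta\ge1$ and $\rho>1$
and nonnegative progressively measurable processes $\mu$ and $\nu$. Put
\[
a_t:=\beta\mu_t+\frac\rho2\nu_t^2,\qquad A_t:=\int_0^{t\wedge\tau}a_s\dd s,
\]
and assume throughout that $A_\tau<\infty$ almost surely.

\begin{dfn}
A \emph{solution} of BSDE$(\xi,\tau,g)$ is a progressively measurable pair $(y,z)$
such that, almost surely, $y$ is continuous,
$\int_0^\tau(|g(t,y_t,z_t)|+|z_t|^2)\dd t<\infty$ and \eqref{bsde} holds. It is a
\emph{weighted $L^2$-solution} if in addition
\[
\E\Big[\sup_{t\in[0,\tau]}e^{2A_t}|y_t|^2+\int_0^\tau e^{2A_t}|z_t|^2\dd t\Big]<\infty .
\]
\end{dfn}

For stopping times $S\le T\le\infty$ let
\[
N_{S,T}(Y,Z):=\sup_{S\le t<T}|Y_t|^2+\int_S^T|Z_t|^2\dd t,
\]
with the value $0$ on $\{S=T\}$. We denote by $\HH$ the Banach space of
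progressively measurable pairs $(Y_t,Z_t)_{t\ge0}$ with $Y$ continuous and
$\|(Y,Z)\|^2:=\E[N_{0,\infty}(Y,Z)]<\infty$.

Besides basic stochastic calculus, we use the theorem of \cite{PP} in the following
form: \emph{on a deterministic bounded interval, a BSDE has a square-integrable
solution if its terminal value is square-integrable and its generator is bounded and
Lipschitz in $(y,z)$, uniformly in $(\omega,t)$.} Consequently, if such a generator
$f$ vanishes for $t>n$ and $\eta\in L^2(\F_\infty)$, then BSDE$(\eta,\infty,f)$ has
a solution in $\HH$. Indeed, solve on $[0,n]$ with terminal value $\E[\eta|\F_n]$,
and for $t\ge n$ take $Y_t=\E[\eta|\F_t]$, with $Z$ given by martingale
representation.

\subsection{A change of variables}

To the data $(\xi,\tau,g)$ we associate
\begin{equation}\label{change}
\eta:=e^{A_\tau}\xi,\qquad
f(t,y,z):=\one_{t\le\tau}\big(e^{A_t}g(t,e^{-A_t}y,e^{-A_t}z)-a_ty\big).
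\end{equation}

\begin{lem}\label{equiv}
The formulas $Y_t=e^{A_t}y_{t\wedge\tau}$ and $Z_t=\one_{t\le\tau}e^{A_t}z_t$ define
a bijection from the weighted $L^2$-solutions of BSDE$(\xi,\tau,g)$ onto the
solutions of BSDE$(\eta,\infty,f)$ in $\HH$.
\end{lem}

\begin{proof}
For a solution in $\HH$ of the second equation,
$\int_\tau^\infty Z_s\dd B_s=\eta-Y_\tau$ is $\F_\tau$-measurable and has
conditional mean zero given $\F_\tau$. It therefore vanishes, so $Z=0$ and $Y=\eta$
after $\tau$. On $[0,\tau]$, It\^o's product rule turns each equation into the
other. The pathwise integrability requirements are equivalent, because
$\int_0^\tau a_t\dd t<\infty$ and the first component of a solution has bounded
paths. The two moment conditions are identical.
\end{proof}

\subsection{An a priori estimate}

We need the usual $L^2$-estimate, written between two stopping times.

\begin{pro}\label{apriori}
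Let $(Y,Z)\in\HH$ satisfy ${\rm d}Y_t=-F_t\dd t+Z_t\dd B_t$ with
$\int_0^\infty|F_t|\dd t<\infty$ a.s. Suppose that
\[
2\langle Y_t,F_t\rangle\le\theta|Z_t|^2+2(|Y_t|+c)h_t,\qquad
{\rm d}\PP\times{\rm d}t\text{-a.e.},
\]
for constants $\theta\in(0,1)$, $c\ge0$ and a progressively measurable process
$h\ge0$. Then there is a constant $C$, depending only on $\theta$, such that for all
stopping times $S\le T\le\infty$,
\[
\E[N_{S,T}(Y,Z)]\le
C\,\E\Big[\one_{S<T}\Big(|Y_T|^2+c^2+\Big(\int_S^Th_t\dd t\Big)^2\Big)\Big].
\]
\end{pro}

\begin{proof}
Write $U:=\sup_{S\le t<T}|Y_t|$, $V:=\int_S^T|Z_t|^2\dd t$ and $H:=\int_S^Th_t\dd t$.
We may assume $\E[H^2]<\infty$. Put
\[
R:=\one_{S<T}|Y_T|^2+2(U+c)H,\qquad
M_t:=2\int_0^t\one_{S\le s<T}\langle Y_s,Z_s\dd B_s\rangle .
\]
The Burkholder--Davis--Gundy and Young inequalities give
$2\E[\sup_t|M_t|]\le\frac12\E[U^2]+\kappa\E[V]<\infty$ with a universal $\kappa$.
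In particular $\E[M_\infty]=0$. By It\^o's formula,
\[
|Y_t|^2+(1-\theta)\int_t^T|Z_s|^2\dd s\le R-M_\infty+M_t,\qquad S\le t<T.
\]
Hence $(1-\theta)V\le R-M_\infty$ and $U^2\le R+2\sup_t|M_t|$; on $\{S=T\}$ all these
terms are zero. Taking expectations gives $(1-\theta)\E[V]\le\E[R]$ and
$\E[U^2]\le2\E[R]+2\kappa\E[V]$, so that $\E[U^2+V]\le C_1\E[R]$ with
$C_1=C_1(\theta)$. To conclude, use $2C_1UH\le\frac12U^2+2C_1^2H^2$ and
$2cH\le c^2\one_{S<T}+H^2$.
\end{proof}

\section{Main result}

\subsection{Existence and uniqueness}

The assumptions are those of \cite{LZF}. In (H4) and (H5), $t\in[0,\tau]$ and
$y,y',z,z'$ are arbitrary.
\begin{itemize}
\item[(H1)] $\E\big[\big(\int_0^\tau e^{A_t}|g(t,0,0)|\dd t\big)^2\big]<\infty$.
\item[(H2)] For ${\rm d}\PP\times{\rm d}t$-almost every $(\omega,t)$ and every $z$,
the map $y\mapsto g(t,y,z)$ is continuous.
\item[(H3)] For some progressively measurable non-increasing process
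$(\alpha_t)_{t\in[0,\tau]}$ with values in $(0,1]$, and all $r\ge0$,
\[
\E\Big[\int_0^\tau e^{\beta\int_0^t\mu_s\dd s}\psi_r^\alpha(t)\dd t\Big]<\infty,
\quad\text{where}\quad
\psi_r^\alpha(t):=\sup_{|y|\le r\alpha_t}|g(t,y,0)-g(t,0,0)|.
\]
\item[(H4)] $\langle y-y',g(t,y,z)-g(t,y',z)\rangle\le\mu_t|y-y'|^2$.
\item[(H5)] $|g(t,y,z)-g(t,y,z')|\le\nu_t|z-z'|$.
\end{itemize}
In (H3) the endpoint $t=\tau$ is included, so $\alpha_t\ge\alpha_\tau>0$ also on
$\{\tau=\infty\}$; see Example \ref{endpoint}.

\begin{thm}[Li, Zhang and Fan]\label{main}
If $\E[e^{2A_\tau}|\xi|^2]<\infty$ and {\rm(H1)--(H5)} hold, then
BSDE$(\xi,\tau,g)$ has exactly one weighted $L^2$-solution.
\end{thm}

\begin{proof}[Proof of the uniqueness part]
The generator $f$ of \eqref{change} satisfies \eqref{mono} with $\theta=1/\rho$.
Indeed, with $\bar y=y-y'$ and $\bar z=z-z'$, (H4) and (H5) give, for $t\le\tau$,
\begin{equation}\label{check}
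2\langle\bar y,f(t,y,z)-f(t,y',z')\rangle
\le2\mu_t|\bar y|^2+2\nu_t|\bar y||\bar z|-(2\beta\mu_t+\rho\nu_t^2)|\bar y|^2
\le\frac1\rho|\bar z|^2 .
\end{equation}
Apply Proposition \ref{apriori} with $c=0$, $h=0$, $S=0$ and $T=\infty$ to the
difference of two solutions of BSDE$(\eta,\infty,f)$ in $\HH$. It shows that this
difference is zero, and Lemma \ref{equiv} gives uniqueness.
\end{proof}

\subsection{An example}

The following example plays no part in the proof. It explains how (H3) must be read.

\begin{ex}\label{endpoint}
The theorem would be false if $\alpha$ were only required to be positive at finite
times. Take $k=1$, $\tau=\infty$, $\mu=\nu=0$, $\xi=1$, $g(t,y,z)=-y$ and
$\alpha_t=e^{-t}$. Then $\psi^\alpha_r(t)=re^{-t}$ is integrable, and the other
assumptions hold. But a solution would satisfy $y_t\to1$, whence
$\int_0^\infty|g(t,y_t,z_t)|\dd t=\infty$. The proof in \cite{LZF} also relies on
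$\alpha_\tau>0$, when it approximates $\xi$ by truncating at the level
$n\alpha_\tau^2$. The later papers \cite{LF,ZLHF} write out the condition
$\operatorname{ess\,inf}_{t\in[0,\tau]}\alpha_t>0$.
\end{ex}

\section{The proof of the existence part of Theorem \ref{main}}

We solve the unweighted equation under \eqref{mono}, and then check that the data
\eqref{change} are covered.

\subsection{The unweighted case}

\begin{pro}\label{core}
Let $\eta\in L^2(\F_\infty)$, and let $f$ be a generator on $[0,\infty)$ such that
\begin{itemize}
\item[\rm(F1)] for every $(\omega,t)$, $f(t,\cdot,\cdot)$ is continuous and satisfies
\eqref{mono}, with a constant $\theta\in(0,1)$;
\item[\rm(F2)] $\E\big[\big(\int_0^\infty|f(t,0,0)|\dd t\big)^2\big]<\infty$;
\item[\rm(F3)] almost surely, $\Psi_r(t):=\sup_{|y|\le r}|f(t,y,0)|$ is integrable
over $[0,\infty)$ for every $r\ge0$.
\end{itemize}
Then BSDE$(\eta,\infty,f)$ has a solution in $\HH$.
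\end{pro}

\begin{proof}
{\bf First Step: the approximation.}
Let $q_n(w):=nw/(n\vee|w|)$ for $w\in\R^k$. Let $\phi$ be a smooth even probability
density on $\R^k\times\R^{k\times d}$ supported in the unit ball. With
$\eps=\eps_n(t):=e^{-t}/n$, define
\[
f_n(t,y,z):=\one_{t\le n}\int q_n\big(f(t,y+\eps u,z+\eps v)\big)\phi(u,v)\dd u\dd v .
\]
This generator is bounded by $n$, is Lipschitz with constant
$n^2e^n\|\nabla\phi\|_{L^1}$, and vanishes for $t>n$. So BSDE$(\eta,\infty,f_n)$ has
a solution $(Y^n,Z^n)\in\HH$. By continuity of $f$, for every $(\omega,t)$,
\begin{equation}\label{locunif}
f_n(t,\cdot,\cdot)\to f(t,\cdot,\cdot)\quad\text{uniformly on bounded sets.}
\end{equation}
Since $\phi$ is even, we also have
\begin{equation}\label{even}
\int|z+\eps v|^2\phi(u,v)\dd u\dd v\le|z|^2+e^{-t}.
\end{equation}

Taking $(y',z')=(0,0)$ in \eqref{mono} gives
$2\langle y,f(t,y,z)\rangle\le\theta|z|^2+2|y||f(t,0,0)|$. The same bound holds for
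$q_n(f)$, because $q_n$ multiplies a vector by a number in $(0,1]$. The vector
$w=q_n(f(t,y+\eps u,z+\eps v))$ satisfies $\eps|w|\le e^{-t}$, so for $|u|\le1$,
\[
2\langle y,w\rangle\le2\langle y+\eps u,w\rangle+2e^{-t}
\le\theta|z+\eps v|^2+2(|y|+1)|f(t,0,0)|+2e^{-t}.
\]
Integrating against $\phi$ and using \eqref{even}, we get
\[
2\langle y,f_n(t,y,z)\rangle\le\theta|z|^2+2(|y|+1)h_t,\qquad
h_t:=|f(t,0,0)|+2e^{-t}.
\]
The variable $\zeta:=|\eta|^2+1+(\int_0^\infty h_t\dd t)^2$ is integrable by (F2).
Proposition \ref{apriori} yields, for every $n$ and every stopping time $S$,
\begin{equation}\label{tail}
\E[N_{S,\infty}(Y^n,Z^n)]\le C\,\E[\zeta\one_{S<\infty}].
\end{equation}
In particular, $\|(Y^n,Z^n)\|^2\le K:=C\,\E[\zeta]$.

\medskip
{\bf Second Step: the error vanishes in probability.}
Put $D^n_t:=|(f_n-f)(t,Y^n_t,Z^n_t)|$. We claim that
\begin{equation}\label{error}
\int_0^\infty D^n_t\dd t\to0\quad\text{in probability.}
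\end{equation}
Let $r\ge1$ and $|y|\le2r$, and let $w$ be a unit vector. Taking $(y',z')=(y-rw,0)$
in \eqref{mono} gives $\langle w,f(t,y,z)\rangle\le\Psi_{3r}(t)+|z|^2/(2r)$. As $w$
is arbitrary, this bounds $|f(t,y,z)|$. Together with \eqref{even}, it follows that
\begin{equation}\label{growth}
|f(t,y,z)|+|f_n(t,y,z)|\le G_r(t)+\frac{|z|^2}{r}\quad\text{for }|y|\le r,
\qquad G_r(t):=2\Psi_{3r}(t)+e^{-t}.
\end{equation}
Define
\[
\delta_{n,r}(t):=\sup\big\{|(f_n-f)(t,y,z)|:\ |y|\le r,\ |z|^2\le rG_r(t)\big\}.
\]
Then $\delta_{n,r}\le2G_r$ by \eqref{growth}, and $\delta_{n,r}(t)\to0$ as
$n\to\infty$ by \eqref{locunif}. By (F3) and dominated convergence on each path,
$\int_0^\infty\delta_{n,r}(t)\dd t\to0$ almost surely.

When $|z|^2>rG_r(t)$, the right-hand side of \eqref{growth} is at most $2|z|^2/r$.
Thus $D^n_t\le\delta_{n,r}(t)+2|Z^n_t|^2/r$ outside the event
$\{\sup_t|Y^n_t|>r\}$, whose probability is at most $K/r^2$. Therefore
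\[
\E\Big[1\wedge\int_0^\infty D^n_t\dd t\Big]
\le\E\Big[1\wedge\int_0^\infty\delta_{n,r}(t)\dd t\Big]+\frac{2K}{r}+\frac K{r^2}.
\]
Letting $n\to\infty$ and then $r\to\infty$ proves \eqref{error}.

\medskip
{\bf Third Step: the sequence is Cauchy.}
Fix $\gamma>0$. For $n,m\ge1$ let $(\bar Y,\bar Z):=(Y^n-Y^m,Z^n-Z^m)$ and
\[
T=T_{n,m}:=\inf\Big\{t\ge0:\int_0^t(D^n_s+D^m_s)\dd s\ge\gamma\Big\},
\qquad\inf\emptyset:=\infty .
\]
The integral is finite by \eqref{growth}, so its value at $T$ is at most $\gamma$.
By \eqref{error}, $\PP(T<\infty)\to0$ as $n,m\to\infty$. After $T$, the bound
\eqref{tail} gives
\[
\E[N_{T,\infty}(\bar Y,\bar Z)]\le4C\,\E[\zeta\one_{T<\infty}].
\]
Before $T$, we use \eqref{mono} for $f$ itself:
\[
2\langle\bar Y_t,f_n(t,Y^n_t,Z^n_t)-f_m(t,Y^m_t,Z^m_t)\rangle
\le\theta|\bar Z_t|^2+2|\bar Y_t|(D^n_t+D^m_t).
\]
Since $\bar Y_\infty=0$, we have $|\bar Y_T|^2\le N_{T,\infty}(\bar Y,\bar Z)$ whether
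or not $T$ is finite. So Proposition \ref{apriori}, with $c=0$, gives
\[
\E[N_{0,T}(\bar Y,\bar Z)]\le C\,\E[N_{T,\infty}(\bar Y,\bar Z)]+C\gamma^2 .
\]
As $N_{0,\infty}\le N_{0,T}+N_{T,\infty}$, we obtain
\[
\|(\bar Y,\bar Z)\|^2\le C\gamma^2+4C(C+1)\,\E[\zeta\one_{T<\infty}].
\]
The last term tends to $0$ as $n,m\to\infty$ because $\zeta$ is integrable, and
$\gamma$ is arbitrary. Hence $(Y^n,Z^n)$ converges in $\HH$ to some $(Y,Z)$.

\medskip
{\bf Fourth Step: the limit is a solution.}
Pass to a subsequence along which $\sum_n\|(Y^n-Y,Z^n-Z)\|^2<\infty$. For almost
every $\omega$, the paths $Y^n$ then converge uniformly to $Y$, and so are bounded by
some $r=r(\omega)\ge1$. Moreover $W_t:=\sum_n|Z^n_t-Z_t|^2$ is integrable over
$[0,\infty)$, and in particular $Z^n_t\to Z_t$ for almost every $t$. By
\eqref{locunif} and the continuity of $f$,
\[
f_n(t,Y^n_t,Z^n_t)\to f(t,Y_t,Z_t)\quad\text{for almost every }t.
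\]
By \eqref{growth}, the left-hand side is dominated by the integrable function
$G_r(t)+2|Z_t|^2+2W_t$. So, almost surely, $f(\cdot,Y,Z)$ is integrable and the
convergence holds in $L^1([0,\infty))$. By Doob's inequality, the integrals
$\int_t^\infty Z^n_s\dd B_s$ converge to $\int_t^\infty Z_s\dd B_s$ uniformly in $t$,
in $L^2(\PP)$. Thus every term of BSDE$(\eta,\infty,f_n)$ converges, and $(Y,Z)$
solves BSDE$(\eta,\infty,f)$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of the existence part of Theorem \ref{main}]
By Lemma \ref{equiv}, it is enough to check that Proposition \ref{core} applies to
the data \eqref{change}. We have $\eta\in L^2$ by assumption, and (F2) is (H1).

By (H2), (H5) and \eqref{check}, condition (F1) holds outside a
${\rm d}\PP\times{\rm d}t$-null set. We may modify $f$ on a null set so that it holds
everywhere, and this does not change the solutions.\footnote{To retain progressive
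measurability, consider the set of $(\omega,t)$ at which the restriction of
$f(t,\cdot,\cdot)$ to rational points satisfies \eqref{mono} and is uniformly
continuous on bounded sets. This set is progressively measurable and of full measure.
Use the continuous extension of the restriction on it, and $0$ elsewhere.}

Finally, by (H3), almost surely $\int_0^\tau\psi^\alpha_j(t)\dd t<\infty$ for all
integers $j\ge1$. Given such an $\omega$ and $r\ge0$, choose
$j\ge r/\alpha_\tau(\omega)$. Then $e^{-A_t}r\le j\alpha_t$ on $[0,\tau]$, so
\[
\Psi_r(t)\le\one_{t\le\tau}\Big(e^{A_\tau}\big(|g(t,0,0)|+\psi^\alpha_j(t)\big)+ra_t\Big)
\quad\text{for almost every }t.
\]
The right-hand side is almost surely integrable, which is (F3).
\end{proof}

\begin{rmk}
(i) It is observed in \cite[Remark 4.2]{LZF} that an exponential change of variables
does not reduce the problem to \cite{BDHPS}, since the new generator need not satisfy
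a growth condition in expectation. This obstacle does not arise here, because (F3) is
a condition on paths.

(ii) Assumption (H3) served only to obtain (F3). It can therefore be replaced by the
requirement that $\int_0^\tau\sup_{|y|\le r}|g(t,y,0)|\dd t<\infty$ almost surely for
each $r$. Given (H1), this holds whenever $|g(t,y,0)-g(t,0,0)|\le\mu_t|y|$. So the
stochastic Lipschitz case \cite[Corollary 3.2]{LZF} follows for every $\tau$, with no
need to construct a process $\alpha$.

(iii) Proposition \ref{core} does not assume Lipschitz continuity in $z$. For
example, let $k=d=1$ and $f(t,y,z)=\one_{t\le1}(y\sin z-y-y^3)$, which violates (H5).
For $t\le1$ we have $\partial_yf\le-3y^2$ and $|\partial_zf|\le|y|$, so
$2u(u\,\partial_yf+v\,\partial_zf)\le v^2/6$ for all real $u,v$. Integration along a
segment gives \eqref{mono} with $\theta=1/6$, and the proposition applies.
\end{rmk}

\begin{thebibliography}{99}

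\bibitem{BEH} K. Bahlali, E.H. Essaky, M. Hassani, $p$-integrable solutions to
multidimensional BSDEs and degenerate systems of PDEs with logarithmic
nonlinearities, arXiv:1007.2388 (2010).

\bibitem{BEHP} K. Bahlali, E.H. Essaky, M. Hassani, E. Pardoux, Existence, uniqueness
and stability of backward stochastic differential equations with locally monotone
coefficient, C. R. Acad. Sci. Paris 335 (2002) 757--762.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$ solutions
of backward stochastic differential equations, Stochastic Process. Appl. 108 (2003)
109--129.

\bibitem{BH} Ph. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal
value, Probab. Theory Related Fields 136 (2006) 604--618.

\bibitem{DP} R.W.R. Darling, E. Pardoux, Backwards SDE with random terminal time and
applications to semilinear elliptic PDE, Ann. Probab. 25 (1997) 1135--1159.

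\bibitem{EH} N. El Karoui, S.-J. Huang, A general result of existence and uniqueness
of backward stochastic differential equations, in: Backward Stochastic Differential
Equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 27--36.

\bibitem{Kl} T. Klimsiak, Reflected BSDEs with monotone generator, Electron. J.
Probab. 17 (2012); arXiv:1810.03404.

\bibitem{Kr} N.V. Krylov, A simple proof of the existence of a solution of It\^o's
equation with monotone coefficients, Theory Probab. Appl. 35 (1990) 583--587.

\bibitem{LF} X. Li, S. Fan, Weighted $L^p$ $(p\ge1)$ solutions of random time horizon
BSDEs with stochastic monotonicity generators, arXiv:2410.01543 (2024).

\bibitem{LZF} X. Li, Y. Zhang, S. Fan, Weighted solutions of random time horizon
BSDEs with stochastic monotonicity and general growth generators and related PDEs,
arXiv:2402.14435 (2024).

\bibitem{P} E. Pardoux, BSDEs, weak convergence and homogenization of semilinear
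PDEs, in: Nonlinear Analysis, Differential Equations and Control, Kluwer, 1999,
503--549.

\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic
differential equation, Systems Control Lett. 14 (1990) 55--61.

\bibitem{ZLHF} Y. Zhang, X. Li, Y. Hu, S. Fan, Solvability of BSDEs with possibly
unbounded stochastic coefficients on a general weighted $L^p$ space,
arXiv:2603.13873 (2026).

\end{thebibliography}
\end{document}
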